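\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\FF{\mathcal F}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\e{\mathrm{e}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\im{\mathop{\mathsf{Im}}\nolimits}
\def\re{\mathop{\mathsf{Re}}\nolimits}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\Large\textbf{Spectral analysis for adjacency operators\\
without a conjugate operator}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We give a short, self-contained proof of the theorem of M\u antoiu, Richard and Tiedra de
Aldecoa on graphs with an adapted function. The global limiting absorption principle
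follows, with an explicit constant, from one identity between bounded commuting operators.
One of the two algebraic hypotheses of the theorem turns out to be redundant. For admissible
graphs, an average over rotations gives both the absolute continuity and the kernel.
\end{abstract}

\textbf{Key words and phrases:} adjacency operator, limiting absorption principle,
absolutely continuous spectrum, normal operator.

\textbf{2020 Mathematics Subject Classification:} 05C63, 47A10, 47B39.

\section{Introduction}

Throughout, $(X,\sim)$ is a countable graph without loops or multiple edges. The set of
neighbours of $x$ is $N(x)$, and $\deg(X):=\sup_x\#N(x)$ is finite. Our subject is the
bounded selfadjoint \emph{adjacency operator}
\begin{equation*}
(Hf)(x):=\sum_{y\sim x}f(y),\qquad f\in\H:=\ell^2(X).
\end{equation*}

M\u antoiu, Richard and Tiedra de Aldecoa \cite{MRT} proved that if the graph carries an
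\emph{adapted function} $\Phi$, then $H$ obeys a global limiting absorption principle, and
is absolutely continuous, on the orthogonal complement of the kernel of $K:=i[H,\Phi]$.
They show that $A:=\frac12(\Phi K+K\Phi)$ is essentially selfadjoint, use the virial theorem
to reduce it to this subspace, and extend its unitary group to two auxiliary spaces. They
then apply the method of the weakly conjugate operator \cite{BKM,BM}, which supplies the
resolvent estimate.

Shorter proofs of the absolute continuity for admissible graphs were later given in
\cite[Example 4.7]{T} and \cite[Section 3.8]{RT21}. They keep the operator $A$, and rest on a
$1/t$ decay of matrix coefficients of $\e^{-itH}$, a mechanism also found in \cite{Arai,GLS}.
This decay is not integrable, so it does not bound the resolvent. The Mourre theory developed
in \cite{RT09} gives estimates away from critical values. We know of no proof of the global
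estimate other than that of \cite{MRT}.

The proof below does not use $A$, the virial theorem, auxiliary groups, interpolation or
Gronwall's lemma. It needs the spectral theorem and the Leibniz rule. The idea of
differentiating a regularised resolvent is Mourre's \cite{Mourre}, its global use is due to
\cite{BKM,BM}, and the regulariser $K^2$ is the commutator $i[H,A]$ of \cite{MRT}. The
simplification comes from Identity \eqref{key}, which involves $\Phi$ alone and makes the
differential inequality integrable at sight.

For admissible graphs no resolvent is needed. Suppose that each edge $x\sim y$ is oriented,
either as $x<y$ or as $y<x$, and put $N^-(x):=\{y:y<x\}$ and $N^+(x):=\{y:y>x\}$. As in
\cite{MRT}, the graph is \emph{admissible} if the orientation can be chosen so that
\begin{enumerate}
\item[(i)] there is a \emph{position function} $\Phi:X\to\Z$, meaning that
$\Phi(x)=\Phi(y)+1$ for $y<x$;
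\item[(ii)] $\#[N^-(x)\cap N^-(y)]=\#[N^+(x)\cap N^+(y)]$ for all $x,y\in X$.
\end{enumerate}
Condition (i) amounts to saying that every closed path has as many forward as backward
steps, since $\Phi$ is then obtained by counting signed steps from a base point in each
component.

\begin{Theorem}[{\cite[Theorem 1.1]{MRT}}]\label{first}
If $(X,\sim)$ is admissible, then $H$ is purely absolutely continuous on $\ker(H)^\perp$, and
\begin{equation}\label{kernel}
\ker(H)=\big\{f\in\H:\textstyle\sum_{y<x}f(y)=\sum_{y>x}f(y)=0\ \text{ for all }x\in X\big\}.
\end{equation}
\end{Theorem}

Section \ref{method} contains the resolvent estimate. The general theorem is stated in
Section \ref{statement} and deduced from this estimate in Section \ref{proofmain}. The proof
of Theorem \ref{first}, in Section \ref{admissible}, can be read independently.

\section{The method of the regularised resolvent}\label{method}

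In this section $\H$ is any Hilbert space, with scalar product antilinear in the first
argument, and $\Phi$ is any selfadjoint operator in $\H$. Call a bounded operator $T$
\emph{differentiable} if $s\mapsto\e^{-is\Phi}T\e^{is\Phi}$ has a derivative in norm at
$s=0$, and denote this derivative by $T'$. The usual rules $(ST)'=S'T+ST'$ and
$(T^{-1})'=-T^{-1}T'T^{-1}$ hold, and $T'$ is selfadjoint if $T$ is. For $f\in D(\Phi)$,
differentiation of $\langle\e^{is\Phi}f,T\e^{is\Phi}f\rangle$ gives
$\langle f,T'f\rangle=i\langle T^*f,\Phi f\rangle-i\langle\Phi f,Tf\rangle$. Hence
\begin{equation}\label{parts}
|\langle f,T'f\rangle|\le2\,\|\Phi f\|\,\|Tf\|\qquad\text{if $T$ is normal.}
\end{equation}

\begin{Theorem}\label{abstract}
Let $H$ be bounded, selfadjoint and twice differentiable, and assume that $H$, $K:=H'$ and
$L:=K'$ commute with each other. If $g\in\H$ and $f:=Kg\in D(\Phi)$, then
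\begin{equation}\label{lap}
\big|\langle f,(H-z)^{-1}f\rangle\big|\le4\,\|g\|\big(2\|\Phi f\|+\|L\|\,\|g\|\big)
\qquad\text{for all }z\in\C\setminus\R.
\end{equation}
\end{Theorem}

\begin{proof}
We may assume that $f\ne0$ and, by complex conjugation, that $\mu:=\im z>0$. For $\eps\ge0$
set
\begin{equation*}
G:=(H-z-i\eps K^2)^{-1},\qquad C:=(H-z+i\eps K^2)\,G,\qquad F(\eps):=\langle f,Gf\rangle.
\end{equation*}
Functions of the commuting pair $(H,K)$, such as $G$, $C$ and $KG$, are normal and commute
with $L$. The functional calculus gives $\|C\|\le1$, because $|\mu-\eps k^2|\le\mu+\eps k^2$
for real $k$. It also gives $\eps\|K^2G\|\le1$ and
$\im F(\eps)=\mu\|Gf\|^2+\eps\|KGf\|^2$. Thus $F$ never vanishes, and
\begin{equation}\label{apriori}
|F(\eps)|\le\frac{\|g\|^2}\eps,\qquad\|KGf\|^2\le\frac{|F(\eps)|}\eps\qquad(\eps>0).
\end{equation}
Since $C=1+2i\eps K^2G$, the Leibniz rule yields
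\begin{equation}\label{key}
(KG)'=LG-KG(K-2i\eps KL)G=LCG-K^2G^2.
\end{equation}
Now $\partial_\eps F=i\langle f,K^2G^2f\rangle$. Put $a:=2\|\Phi f\|+\|L\|\,\|g\|$. By
\eqref{key}, \eqref{parts} and \eqref{apriori},
\begin{equation*}
|\partial_\eps F|=\big|\langle g,LC\,KGf\rangle-\langle f,(KG)'f\rangle\big|
\le a\,\|KGf\|\le a\,\eps^{-1/2}|F|^{1/2}.
\end{equation*}
So $|F|^{1/2}$, which is of class $C^1$ on $[0,\infty)$, has derivative at most
$\frac a2\eps^{-1/2}$ in modulus. Therefore, for every $\eps>0$,
\begin{equation*}
|F(0)|^{1/2}\le|F(\eps)|^{1/2}+a\,\eps^{1/2}\le\|g\|\,\eps^{-1/2}+a\,\eps^{1/2}.
\end{equation*}
The infimum of the right-hand side is $2(a\|g\|)^{1/2}$, which proves \eqref{lap}.
\end{proof}

With one more derivative, only one of the three commutation relations has to be checked.

\begin{Lemma}\label{commute}
Let $H$ be bounded, selfadjoint and three times differentiable, with $K:=H'$ and $L:=K'$.
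If $[H,K]=0$, then $[H,L]=[K,L]=0$.
\end{Lemma}

\begin{proof}
Differentiating $[H,K]=0$ gives $[H,L]=0$, and differentiating again gives $[H,L']=[L,K]$.
The last operator commutes with $H$, so
$\e^{itH}L'\e^{-itH}=L'+it[L,K]$ for all $t\in\R$. The left-hand side is bounded in $t$,
whence $[L,K]=0$.
\end{proof}

The last step is the familiar selfadjoint case of the Kleinecke--Shirokov theorem
\cite{Kleinecke}.

\section{Statement of the main result}\label{statement}

We return to the adjacency operator in $\H=\ell^2(X)$, and identify a real function $\Phi$ on
$X$ with the corresponding multiplication operator.

\begin{Definition}[{\cite[Definition 3.1]{MRT}}]
A function $\Phi:X\to\R$ is called \emph{semi-adapted} if
$c:=\sup_{x\sim y}|\Phi(x)-\Phi(y)|$ is finite and, for all $x,y\in X$,
\begin{equation}\label{semi}
\sum_{z\in N(x)\cap N(y)}[2\Phi(z)-\Phi(x)-\Phi(y)]=0.
\end{equation}
It is called \emph{adapted} if moreover, for all $x,y\in X$,
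\begin{equation}\label{full}
\sum_{z\in N(x)\cap N(y)}[\Phi(z)-\Phi(x)][\Phi(z)-\Phi(y)][2\Phi(z)-\Phi(x)-\Phi(y)]=0.
\end{equation}
\end{Definition}

Fix a semi-adapted $\Phi$, and define for $n\ge0$
\begin{equation*}
(D_nf)(x):=\sum_{y\sim x}i^n[\Phi(y)-\Phi(x)]^nf(y),\qquad K:=D_1,\qquad L:=D_2.
\end{equation*}
These operators are selfadjoint, $D_0=H$, and $\|D_n\|\le c^n\deg(X)$ by the Cauchy--Schwarz
inequality. Multiplying matrices, one finds that the left-hand sides of \eqref{semi} and
\eqref{full} are the $(x,y)$ entries of $i[H,K]$ and $i[K,L]$, respectively. In particular
$H$ commutes with $K$. So both operators are reduced by $\K:=\ker(K)$ and
$\G:=\K^\perp=\overline{K\H}$. Let $H_0$ and $K_0$ be their restrictions to $\G$, and put
\begin{equation*}
\FF:=K\H\cap D(\Phi),\qquad\|f\|_\FF:=\big\||K_0|^{-1}f\big\|+\|\Phi f\|.
\end{equation*}
In \cite{MRT} one takes the completion of this space. That changes nothing, since
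$\|f\|\le\|K\|\,\|f\|_\FF$ and the operators $\Phi$ and $|K_0|^{-1}$ are closed, the latter
with domain $K\H$.

\begin{Theorem}\label{main}
Let $\Phi$ be semi-adapted to $(X,\sim)$. Then:
\begin{enumerate}
\item[(a)] For all $f\in\FF$, $\lambda\in\R$ and $\mu>0$,
\begin{equation*}
\big|\langle f,(H_0-\lambda\mp i\mu)^{-1}f\rangle\big|
\le4\max\{1,c^2\deg(X)\}\,\|f\|_\FF^2.
\end{equation*}
\item[(b)] $H_0$ is purely absolutely continuous. In particular, it has no eigenvalue.
\item[(c)] $\Phi$ is adapted.
\end{enumerate}
\end{Theorem}

This contains both results stated as theorems in \cite[Section 3]{MRT}. Theorem 3.3 there is
(a) and (b) for adapted $\Phi$, with an unspecified constant. Theorem 3.2 there is the
absence of eigenvalues for semi-adapted $\Phi$. The method of \cite{MRT} also extends the
bound to an interpolation space; this complement is not part of either statement, and we do
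not treat it.

\section{Proof of the main result}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Conjugation by $\e^{is\Phi}$ multiplies the $(x,y)$ entry of a matrix by
$\e^{is[\Phi(y)-\Phi(x)]}$. Hence
$\e^{-is\Phi}D_n\e^{is\Phi}=\sum_{m\ge0}\frac{s^m}{m!}D_{n+m}$, with convergence in norm, and
so $D_n'=D_{n+1}$. By Lemma \ref{commute}, the operators $H$, $K=H'$ and $L=K'$ commute.
The relation $[K,L]=0$ is (c).

For (a), apply Theorem \ref{abstract} to $g:=K_0^{-1}f$, and note that
$\|g\|=\||K_0|^{-1}f\|$ and $\|L\|\le c^2\deg(X)$.

For (b), let $f\in\FF$. The spectral measure of $f$ is the weak limit, as $\mu\searrow0$, of
$\pi^{-1}\im\langle f,(H_0-\lambda-i\mu)^{-1}f\rangle\,\d\lambda$. By (a) it has a bounded
density. Finally, if $\{\delta_x\}_{x\in X}$ is the canonical basis of $\H$, the vectors
$K\delta_x$ are finitely supported, so they belong to $\FF$. They span a dense subspace of
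$\G$, and the absolutely continuous subspace of $H_0$ is closed.
\end{proof}

\section{Admissible graphs}\label{admissible}

For an oriented graph, set $(Uf)(x):=\sum_{y<x}f(y)$. Then $(U^*f)(x)=\sum_{y>x}f(y)$ and
$H=U+U^*$. It is observed in \cite[Remark 5.4]{MRT} that Condition (ii) of admissibility
makes $U$ normal. We combine this with the fact that Condition (i) makes $U$ circularly
symmetric, a classical notion in operator theory \cite{Gellar}.

\begin{proof}[Proof of Theorem \ref{first}]
The two sides of Condition (ii) are the $(x,y)$ entries of $UU^*$ and $U^*U$. So $U$ is
normal; let $E$ be its spectral measure on $\C$. Condition (i) gives
$\e^{is\Phi}U\e^{-is\Phi}=\e^{is}U$. Since each basis vector $\delta_x$ is an eigenvector of
$\e^{is\Phi}$, the measure $\nu_x:=\|E(\cdot)\delta_x\|^2$ is invariant under rotations.

Let $B\subset\R$ be a Borel set of Lebesgue measure zero, and put
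$S:=\{\zeta\in\C\setminus\{0\}:2\re\zeta\in B\}$. Averaging over rotations, we get
\begin{equation*}
\nu_x(S)=\int_{\C\setminus\{0\}}
\Big(\frac1{2\pi}\int_0^{2\pi}\mathbf1_B(2|\zeta|\cos s)\,\d s\Big)\,\d\nu_x(\zeta)=0,
\end{equation*}
because the inner integral vanishes for each $\zeta\ne0$. This holds for all $x$, so
$E(S)=0$. As $H=2\re U$, it follows that
\begin{equation*}
\mathbf1_B(H)=\mathbf1_B(0)\,E(\{0\}).
\end{equation*}
Taking $B=\{0\}$ gives $\ker(H)=\ker(U)=\ker(U^*)$, which is \eqref{kernel}. For arbitrary
$B$, the same formula shows that $\mathbf1_B(H)$ vanishes on $\ker(H)^\perp$. This is the
asserted absolute continuity.
\end{proof}

\begin{Remark}
{\rm For a position function one has $c\le1$, and $K=2\im U$ commutes with $H$. So $\Phi$ is
semi-adapted. The argument above, with $\sin$ in place of $\cos$, gives
$\ker(K)=\ker(U)=\ker(H)$. Thus on an admissible graph Theorem \ref{main}(a) holds with
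$\G=\ker(H)^\perp$.}
\end{Remark}

\end{document}
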